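\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\End}{\operatorname{end}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Shape}{\operatorname{Shape}}
\newcommand{\Hreg}{\partial_{\rm reg}\mathcal H_d}

\title[Boundary of the central hyperbolic component]
{Boundary of the central hyperbolic component: a short proof of local connectivity and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Wang and Yin proved that the polynomials on the regular boundary of the central hyperbolic component have locally connected Julia sets and are rigid. We give a short proof of both theorems. It uses a single puzzle, and it needs neither Fatou trees, nor the Roesch--Yin theorem, nor the complex bounds for the enhanced nest. The bounds we need are proved directly, for a nest of second return domains, from three inequalities for hyperbolic area.
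\end{abstract}

\subjclass[2020]{Primary 37F10; Secondary 37F20, 37F31}
\keywords{local connectivity, rigidity, puzzle, complex bounds, hyperbolic area}
\maketitle

\section{Introduction}

Let $d\geq3$, and let $\mathcal P_d$ be the space of monic polynomials of degree $d$ fixing $0$. The \emph{central hyperbolic component} $\mathcal H_d$ is the connected component of the hyperbolic locus of $\mathcal P_d$ that contains $z^d$. The Julia set of a map in $\mathcal H_d$ is a Jordan curve, which bounds the basin of $0$. The \emph{regular boundary} $\Hreg$ consists of the maps in $\partial\mathcal H_d$ for which $0$ is still attracting. Such maps may have parabolic cycles, and recurrent critical points in the Julia set.

Blokh, Oversteegen, Ptacek and Timorin \cite{BOPT} found strong restrictions on the cycles of maps in $\overline{\mathcal H_d}$. Kozlovski and van Strien \cite{KS} proved local connectivity and rigidity for finitely renormalizable polynomials with connected Julia set and no indifferent cycle. For $\Hreg$, both questions were settled by the two main theorems of Cao, Wang and Yin, which we reprove here.

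\begin{theorem}[\cite{CWY}]\label{thm-lc}
Every $f\in\Hreg$ has a locally connected Julia set.
\end{theorem}

\begin{theorem}[\cite{CWY}]\label{thm-rigid}
Let $f,g\in\Hreg$ be conjugate by a homeomorphism $\phi$ of $\C$ which is holomorphic on the Fatou set of $f$ and satisfies $\phi'(\infty)=1$. Then $f=g$.
\end{theorem}

The proof in \cite{CWY} starts from the theorem of Roesch and Yin \cite{RY} on bounded Fatou components. It builds a hierarchy of Fatou trees, proves their local connectivity level by level, and identifies the last tree with the filled Julia set by a renormalization. It also quotes the complex bounds of \cite{KS,QY}, which rest on the enhanced nest \cite{KSS} and the Kahn--Lyubich Covering Lemma \cite{KL1}.

We take one puzzle for the whole Julia set and show that all its nests shrink to points. For periodic nests this follows from a fixed point theorem, because no cycle other than $0$ rotates. This replaces the Fatou trees.

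The main difficulty is persistent recurrence. Here we pass from a piece to a domain of its second return map along which the two first return domains are different. This step has bounded degree and at least doubles the return time, and these two facts suffice for complex bounds. The scheme of comparing one annulus with many earlier ones is that of Kahn and Lyubich \cite{KL2}, and doubling of return times is also a feature of the enhanced nest. What appears to be new is the choice of nest, together with the estimate of all return domains at once. It makes critical pieces, successors and annuli avoiding the postcritical set unnecessary for Theorem \ref{thm-lc}. The analytic input is a form of Drach's hyperbolic area proof of the Covering Lemma \cite{Dr}, which was inspired by work of Ye \cite{Ye} and others. We prove the part that we use.

Besides textbook material \cite{Ah,McM,Mil}, we quote four results, all in \S\ref{sec-puzzle}: the Yoccoz inequality, the stability of rays at repelling points, the existence of periodic internal rays, and the fixed point theorem (Theorem \ref{thm-fixed}). None of them concerns recurrent critical points.

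\begin{remark}
The structure theorems for Fatou trees \cite[Theorems 1.3 and 1.4]{CWY} are neither used nor reproved here.
\end{remark}

In \S\ref{sec-puzzle}, we construct the puzzle and treat preperiodic nests. In \S\ref{sec-area}, we prove the area inequalities. In \S\ref{sec-wandering}, we treat wandering nests, and \S\ref{sec-lc} concludes the proof of Theorem \ref{thm-lc}. In \S\ref{sec-rigidity}, we deduce Theorem \ref{thm-rigid} from the same bounds, using a criterion for quasiconformality proved in the appendix.

\section{The puzzle}\label{sec-puzzle}

From now on we fix $f\in\Hreg$ and write $J=J(f)$. This set is connected, since the connectedness locus is closed.

\subsection{Periodic points}
The following lemma and its proof are essentially \cite[Theorem A]{BOPT}.

\begin{lemma}\label{lem-periodic}
If $f^p(z)=z\neq0$, then $z$ is repelling or parabolic, and an external ray fixed by $f^p$ lands at $z$.
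\end{lemma}

\begin{proof}
Take $f_n\to f$ with $f_n\in\mathcal H_d$, and fixed points $z_n\to z$ of $f_n^p$. For large $n$, the point $z_n$ lies on the Jordan curve $J(f_n)$. So it is repelling, exactly one ray lands at it, and this ray is fixed by $f_n^p$. In this situation the Yoccoz inequality \cite{Hu} says that a logarithm of the multiplier lies in the closed disk with center and radius $p\log d$. In the limit, either $(f^p)'(z)=1$ or $z$ is repelling.

Hence a periodic ray lands at $z$, and it is fixed by $f^p$ if the multiplier is $1$ \cite[Theorems 18.11 and 18.13]{Mil}. If $z$ is repelling, the ray of $f_n$ with the same angle lands at $z_n$ for large $n$ \cite[Lemma B.1]{GM}, so the angle is again fixed.
\end{proof}

By Sullivan's theorem, every orbit in the Fatou set therefore tends to $\infty$, to $0$, or to a parabolic cycle.

\subsection{Puzzle pieces}
Let $G$ be the Green function of $f$. As is usual (compare \cite{KS,RY,CWY}), let $\Gamma$ be the union of
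\begin{itemize}
\item the set $\{G\geq1\}$;
\item a closed Jordan disk around $0$ that $f$ maps into itself, and a cycle of internal rays joining it to periodic points of $J$ \cite[Lemma 2.1]{KS};
\item a closed attracting petal for each attracting direction at each parabolic periodic point, chosen so that their union is forward invariant and each meets $J$ and the other petals only at its parabolic point;
\item the external rays landing at all these periodic points.
\end{itemize}
The set $\Gamma$ is closed and connected, its boundary is a finite graph, and $f(\Gamma)\subset\Gamma$. The set $\Gamma\cap J$ is a finite union of cycles. Each compact subset of the Fatou set lies in the interior of $f^{-n}(\Gamma)$ for large $n$.

A \emph{piece} of depth $n$ is a component of $\C\setminus f^{-n}(\Gamma)$. There are finitely many of each depth. They are bounded and simply connected, but need not be Jordan domains. Any two are disjoint or nested. The supremum of $G$ on a piece is $d^{-n}$, so a piece determines its depth. A piece of depth $n+1$ is mapped properly onto a piece of depth $n$. If $P,K$ are pieces and $f^t(P)=K$, we call $P$ a \emph{pullback} of $K$, write $P\to K$ for $f^t|_P$, and call $t$ the \emph{time} of this map.

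\subsection{Nests}
A \emph{nest} $x$ is a sequence of pieces $P_0(x)\supset P_1(x)\supset\cdots$, one of each depth. We write $x\in P$ if $P$ is one of them. In this way the pieces form a basis of open and closed sets for a compact topology on the set of nests. The formula $P_n(\sigma x)=f(P_{n+1}(x))$ defines a continuous map $\sigma$. A nest is \emph{wandering} if it is not preperiodic under $\sigma$. It is \emph{critical} if some critical point lies in all its pieces. Its \emph{end}
$$\End(x)=\bigcap_n\overline{P_n(x)}$$
is a connected compact subset of $J$, and $f(\End(x))=\End(\sigma x)$. In particular, $\End(x)$ is a point if $\End(\sigma x)$ is.

Let $\Lambda$ be the set of nests whose ends meet $\Gamma$. The iterates of $f$ are locally injective at the points of $\Gamma\cap J$, so the number of pieces of depth $n$ touching these points is bounded. Thus $\Lambda$ is finite. Since $\sigma(\Lambda)\subset\Lambda$, its nests are preperiodic. If $y\notin\Lambda$, then $\End(y)\subset P_0(y)$. So for each compact set $S$ of nests disjoint from $\Lambda$, there is $M$ with
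\begin{equation}\label{eq-M}
P_M(y)\Subset P_0(y)\quad\text{for all }y\in S.
\end{equation}

Let $V$ be a piece, or a finite union of disjoint pieces. Suppose $\sigma^tx\in V$ for some $t\geq1$, and take the least such $t$. The \emph{first entry domain} $\LL_V(x)$ is the piece of $x$ that $f^t$ maps onto a component of $V$. Put
$$D_0=2^{d-1},\qquad D=D_0^2.$$

\begin{lemma}\label{lem-entry}
The first entry map $f^t$ has degree at most $D_0$ on $P=\LL_V(x)$.
\end{lemma}

\begin{proof}
If $f^i(P)\subset f^j(P)$ with $0\leq i<j<t$, then $f^{t-(j-i)}(P)\subset V$, against the choice of $t$. So the pieces $P,\dots,f^{t-1}(P)$ are disjoint, and together they contain at most $d-1$ critical points, counted with multiplicity.
\end{proof}

\subsection{The preperiodic case}
We use the following fixed point theorem.

\begin{theorem}[{\cite[Theorem 7.5.2]{BFMOT}}]\label{thm-fixed}
Let $F$ be a polynomial with connected Julia set, and let $E\subset J(F)$ be a full continuum with $F(E)=E$. Suppose every fixed point of $F$ in $E$ is repelling or parabolic and is the landing point of a fixed external ray. Then $E$ is a point.
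\end{theorem}

\begin{proposition}\label{prop-prep}
The end of a preperiodic nest is a point.
\end{proposition}

\begin{proof}
We may assume $\sigma^px=x$. By Lemma \ref{lem-periodic} and Theorem \ref{thm-fixed} for $f^p$, it suffices to show that $\End(x)$ is full. If not, it contains the boundary of a bounded Fatou component $U$. After replacing $x$ by an iterate, $U$ is periodic.

Then $U\cap\Gamma$ contains an arc landing at some $v\in\Gamma\cap J$. Let $f^q$ fix $U$ and $v$. This map has degree at least two on $U$ and is injective near $v$. So a tail of the arc has a lift in $U$ landing at a point $v'\neq v$. Join the two tails in $U$, and add external rays in $f^{-q}(\Gamma)$ landing at $v$ and $v'$. We get a curve which divides the plane in two and lies in $f^{-n}(\Gamma)$ for large $n$. Each side meets both $U$ and the basin of infinity, and hence meets $\partial U$. But $\overline{P_n(x)}$ misses one side, a contradiction.
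\end{proof}

\section{Width and hyperbolic area}\label{sec-area}

This section contains no dynamics. Let $U\subsetneq\C$ be a simply connected domain, and let $\rho_U$ be the density of its hyperbolic metric of curvature $-1$. For $A\subset U$, put $a(U,A)=\int_A\rho_U^2$. For a domain $A\Subset U$, the \emph{width} is
$$W(U,A)=\inf\int_U|\nabla u|^2,$$
where $u$ ranges over the Lipschitz functions with compact support in $U$ that equal $1$ on $A$. It is the reciprocal of the modulus of the annulus between $\overline A$ and $\partial U$.

We recall three standard facts. A bound on $W(U,A)$ gives a bound on the hyperbolic diameter of $A$ in $U$. The Gr\"otzsch inequality says that $1/W$ is superadditive along nested simply connected domains. If $F:U\to V$ is a proper holomorphic map and $F(A)\subset B\Subset V$, then
\begin{equation}\label{eq-pull}
W(U,A)\leq\deg(F)\,W(V,B).
\end{equation}

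The point of the next lemma is that, for area, the total degree enters only as an additive term. It replaces the Covering Lemma, in the manner of \cite{Dr}.

\begin{lemma}\label{lem-area}
For simply connected domains the following hold.
\begin{enumerate}
\item If $A\Subset U$, then $a(U,A)\leq4W(U,A)$.
\item If $F:U\to V$ is proper and holomorphic, and at most $k$-to-one on $A\subset U$, then
$$a(U,A)\leq k\,a(V,F(A))+2\pi\deg(F).$$
\item If $A\Subset B\Subset U$, then $W(U,A)\leq18\bigl(1+\sqrt{a(U,B)\,W(B,A)}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify $U$ with the upper half-plane. Hardy's inequality on vertical lines gives $\int u^2y^{-2}\leq4\int|\partial_yu|^2$ for each test function $u$.

(2) We may assume that $U=V=\D$ and that $F$ is a Blaschke product. Write $\rho=\rho_\D$ and $\tau=|F'|\,\rho\circ F$. By the Schwarz lemma,
$$u=\log\frac\rho\tau=\log\frac{1-|F|^2}{(1-|z|^2)|F'|}\geq0.$$
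This function is smooth near the unit circle and vanishes on it, so its outer normal derivative is nonpositive. Moreover $\Delta u=\rho^2-\tau^2-2\pi\sum\delta_c$, where $c$ runs over the $\deg(F)-1$ critical points in $\D$. Green's formula gives $\int_\D(\rho^2-\tau^2)\leq2\pi\deg(F)$. The integrand is nonnegative, and $\int_A\tau^2\leq k\,a(V,F(A))$.

(3) By the length--area inequality, some Jordan curve $\gamma\subset B$ surrounding $A$ has $\rho_U$-length $\ell\leq\sqrt{a(U,B)W(B,A)}$. Take $u=1$ inside $\gamma$, and $u=\max\{0,1-\operatorname{dist}_U(\cdot,\gamma)\}$ outside. Its energy is at most the hyperbolic area of the $1$-neighborhood of $\gamma$. This neighborhood is covered by at most $\ell+1$ disks of radius $2$, each of area $2\pi(\cosh2-1)<18$.
\end{proof}

\section{The wandering case}\label{sec-wandering}

For a piece $P$ of depth $n$, let $\delta(P)=\deg(f^n|_P)$. A wandering nest $x$ satisfies the \emph{bounded degree condition} if $\liminf_n\delta(P_n(x))<\infty$. Otherwise we call it \emph{persistent}.

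\subsection{The bounded degree condition}
The conclusion of the next lemma is called the elevator condition in \cite{CWY}.

\begin{lemma}\label{lem-bounded}
Suppose $x$ satisfies the bounded degree condition. Then there are pieces $P'\Subset P$ of depths $M$ and $0$ such that, for infinitely many $n$, the map $f^n$ sends $(P_n(x),P_{n+M}(x))$ onto $(P,P')$ with uniformly bounded degree. In particular, $\End(x)$ is a point.
\end{lemma}

\begin{proof}
The cycles in $\Gamma\cap J$ are repelling or parabolic. So $\Gamma\cap J$ has a neighborhood which contains no critical point, and no entire forward orbit of a point of $J\setminus\Gamma$. By Proposition \ref{prop-prep}, this neighborhood contains the closure of $V=\bigcup_{y\in\Lambda}P_N(y)$ for some $N$. The orbit of $x$ avoids $\Lambda$, so it lies outside $V$ infinitely often.

Suppose $\delta(P_m(x))\leq k$, and let $n\geq m$ be the first time with $\sigma^nx\notin V$. Along the orbit of $P_n(x)$, the first $m$ steps have total degree at most $k$. For $m\leq j<n-N$, the piece $f^j(P_n(x))$ lies in $V$ and has no critical point. Hence $\delta(P_n(x))\leq kd^N$.

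Now apply \eqref{eq-M} to the nests outside $V$. There are only finitely many pairs of pieces of depths $0$ and $M$, so one pair occurs infinitely often. The last assertion follows from \eqref{eq-pull} and the Gr\"otzsch inequality.
\end{proof}

\subsection{The persistent case}\label{subsec-persistent}
In the rest of this section, $x$ is persistent and $\Omega$ is its omega limit set in the space of nests.

\begin{lemma}\label{lem-omega}
The set $\Omega$ has the following properties.
\begin{enumerate}
\item For each $k$, only finitely many pieces $P$ meeting $\Omega$ have $\delta(P)\leq k$.
\item It contains a critical nest, and no preperiodic nest.
\item Every $y\in\Omega$ enters every piece meeting $\Omega$ at some positive time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For such $P$, the piece $\LL_P(x)$ is deeper than $P$ and has $\delta\leq D_0k$.

(2) If the orbit closure of a nest $y$ contains no critical nest, then $\delta(P_n(y))$ is bounded, so $y\notin\Omega$ by (1). This applies in particular to periodic nests, since their ends are periodic points of $J$.

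(3) Suppose $y$ never enters a piece $K$ meeting $\Omega$. Let $t$ be the first entry time of $x$ into $P_n(y)$. The piece $\LL_K(\sigma^tx)$ cannot contain $P_n(y)$, so it lies inside it. Pulling it back by $f^t$ gives a piece of $x$ of depth greater than $n$ with $\delta\leq D\,\delta(K)$. This is impossible for large $n$.
\end{proof}

Replacing $x$ by an iterate, we assume that its orbit contains no critical nest. Let $S$ be the union of this orbit and $\Omega$. Then $S$ is compact and forward invariant, and contains no preperiodic nest. Each nest of $S$ enters each piece meeting $\Omega$. Take $M$ as in \eqref{eq-M}. By compactness there is $n_0$ such that every piece $P$ of depth at least $n_0$ meeting $S$ has two properties.
\begin{itemize}
\item[(a)] If $P$ contains critical points, then they all lie in every piece of a single critical nest, and this nest belongs to $\Omega$.
\item[(b)] No nest of $S\cap P$ returns to $P$ in fewer than $M$ steps.
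\end{itemize}
Call a piece \emph{deep} if it meets $\Omega$ and has depth at least $n_0$. Call a pair $(B,A)$ of deep pieces \emph{free} if $A\subsetneq B$ and $\Omega\cap A=\Omega\cap B$.

\begin{lemma}\label{lem-free}
Let $(B,A)$ be free, and let $B'$ be a pullback of $B$ meeting $S$. Then the preimage $A'$ of $A$ in $B'$ is a single piece. Hence $A'\to A$ and $B'\to B$ have the same degree, and $\Omega\cap A'=\Omega\cap B'$.
\end{lemma}

\begin{proof}
By (a), each critical value of $B'\to B$ lies in all pieces of some nest of $\Omega\cap B$, and so in $A$. Apply the Riemann--Hurwitz formula.
\end{proof}

\subsection{The nest of second returns}
Let $K$ be deep. The return domains $\LL_K(y)$, $y\in S\cap K$, are equal or disjoint, and the first return time is constant on each of them.

\begin{lemma}\label{lem-second}
Some $y\in\Omega\cap K$ has a first return $y'$ with $\LL_K(y')\neq\LL_K(y)$.
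\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem-omega}(3), all nests of $\Omega\cap K$ have the same return domain $A_1$, so $(K,A_1)$ is free. If $(K,A_m)$ is free, then by Lemma \ref{lem-free} the preimage $A_{m+1}$ of $A_m$ under $A_1\to K$ is a piece, and $(K,A_{m+1})$ is free. The depths of the $A_m$ tend to infinity, so $\Omega\cap K$ is a single nest. This nest is periodic, against Lemma \ref{lem-omega}(2).
\end{proof}

Let $K^*$ be the piece of such a nest $y$ which the first return map sends onto $\LL_K(y')$. The map $K^*\to K$ is a second return, so its degree is at most $D$. Let $s$ be its time. Strictly between the times $0$ and $s$, a nest in $K^*$ visits $K$ only once. That visit is in $\LL_K(y')$, which is disjoint from $K^*$. So every return time to $K^*$ is at least $s$.

Starting from any deep piece $K_0$, put $K_{i+1}=K_i^*$, and let $s_i$ be the time of $K_{i+1}\to K_i$. As $s_{i+1}$ is a sum of two return times to $K_{i+1}$, we have $s_{i+1}\geq2s_i$. Thus
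\begin{equation}\label{eq-times}
s_0+\dots+s_{i-1}<s_i\leq\text{every return time to }K_{i+1}.
\end{equation}

\subsection{Complex bounds}
For a deep piece $K$, define
$$w(K)=\sup\{W(K,\LL_K(y))\mid y\in S\cap K\}.$$
This is finite. Indeed, if $K$ has depth $n$, then $\LL_K(y)\subset P_{n+M}(y)\Subset K$ by (b) and \eqref{eq-M}, and there are finitely many pieces of depth $n+M$.

Let $A\subsetneq B$ be pullbacks of $K$ meeting $S$. The map $B\to K$ sends $A$ into a return domain. So \eqref{eq-pull} gives
\begin{equation}\label{eq-w}
W(B,A)\leq\deg(B\to K)\,w(K),\qquad w(B)\leq\deg(B\to K)\,w(K),
\end{equation}
where the second inequality follows from the first when $B$ is deep.

For $y\in S$, let $Q_i(y)$ be the largest pullback of $K_i$ in the nest $y$. It equals $K_i$ if $y\in K_i$, and $\LL_{K_i}(y)$ otherwise. Since $K_{i+1}\subsetneq K_i$, the nest $y$ reaches $K_i$ no later than $K_{i+1}$, and $Q_{i+1}(y)\subsetneq Q_i(y)$. By \eqref{eq-w},
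\begin{equation}\label{eq-Q}
W(Q_i(y),Q_{i+1}(y))\leq D\,w(K_i).
\end{equation}

\begin{theorem}\label{thm-bounds}
There are constants $C_0$ and $\lambda\in(0,1)$, depending only on $d$, such that $w(K_i)\leq C_0\lambda^iw(K_0)+C_0$ for all $i$.
\end{theorem}

\begin{proof}
Let $L=(144D^5)^2$. Fix $i\geq L$, and let $w$ be the maximum of $w(K_j)$ for $i-L\leq j\leq i+2$. We will bound $w(K_{i+3})$.

\smallskip
\textbf{Step 1.} Let $y\in S$, and let $F=f^t$ be the composition
$$Q_i(y)\to K_i\to K_{i-L}.$$
Its degree is at most $D^{L+1}$. By \eqref{eq-times}, $t$ is less than the time of
$$Q_{i+1}(y)\to K_{i+1}\to K_i,$$
and the latter map has degree at most $D^2$. Hence $F$ has degree at most $D^2$ on $Q_{i+1}(y)$, and $F(Q_{i+1}(y))$ is still a pullback of $K_i$. So this image lies in $Q_i(y')$, where $y'=\sigma^ty$.

Since $K_{i-L}=Q_{i-L}(y')$, the Gr\"otzsch inequality and \eqref{eq-Q} give $W(K_{i-L},Q_i(y'))\leq Dw/L$. By Lemma \ref{lem-area}(1) and (2),
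$$a(Q_i(y),Q_{i+1}(y))\leq4D^3w/L+2\pi D^{L+1}.$$

\textbf{Step 2.} By Lemma \ref{lem-area}(3) and \eqref{eq-Q}, every $y\in S$ satisfies
$$W(Q_i(y),Q_{i+2}(y))\leq18\Bigl(1+2D^2w/\sqrt L+\sqrt{2\pi D^{L+2}w}\Bigr).$$

\textbf{Step 3.} Let $A$ be the return domain to $K_{i+3}$ of a nest in $S\cap K_{i+3}$. By \eqref{eq-times}, the time of $K_{i+3}\to K_i$ is less than $2s_{i+2}$, while that of $A\to K_{i+3}\to K_{i+2}$ is at least $2s_{i+2}$. So the first map sends $A$ onto a pullback of $K_{i+2}$, which lies in $Q_{i+2}(y)$ for some $y\in S\cap K_i$. This map has degree at most $D^3$. By \eqref{eq-pull}, Step 2 and the choice of $L$,
$$w(K_{i+3})\leq\frac w4+18D^3\Bigl(1+\sqrt{2\pi D^{L+2}w}\Bigr)\leq\frac w2+C,$$
where $C$ depends only on $d$.

For the first $L+3$ terms we use $w(K_j)\leq D^jw(K_0)$, which follows from \eqref{eq-w}. Induction now gives $w(K_j)\leq2^{-\lfloor j/(L+3)\rfloor}D^{L+2}w(K_0)+2C$ for all $j$.
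\end{proof}

\begin{proposition}\label{prop-persistent}
The end of a persistent nest is a point.
\end{proposition}

\begin{proof}
By \eqref{eq-Q} and Theorem \ref{thm-bounds}, the widths $W(Q_i(x),Q_{i+1}(x))$ are bounded. Apply the Gr\"otzsch inequality.
\end{proof}

\section{Local connectivity}\label{sec-lc}

\begin{proof}[Proof of Theorem \ref{thm-lc}]
By Proposition \ref{prop-prep}, Lemma \ref{lem-bounded} and Proposition \ref{prop-persistent}, every end is a point. By K\"onig's lemma, the largest diameter $\varepsilon_n$ of a piece of depth $n$ tends to zero.

Let $\psi$ be the inverse of the B\"ottcher map at infinity. For all but finitely many $\zeta\in\partial\D$, the arc $\{\psi(r\zeta)\mid0<\log r<d^{-n}\}$ lies in a piece of depth $n$. By continuity, its diameter is at most $\varepsilon_n$ for every $\zeta$. Therefore $\psi(r\zeta)$ converges uniformly as $r\to1$. So $J$ is a continuous image of the circle, and it is locally connected.
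\end{proof}

\section{Rigidity}\label{sec-rigidity}

Let $g$ and $\phi$ be as in Theorem \ref{thm-rigid}. We follow the usual route \cite{KSS,YZ,CWY}: pieces of bounded shape make $\phi$ quasiconformal, and critical points force its dilatation to vanish.

The map $g$ acts on the sets $\phi(P)$ with the same degrees as $f$ does on the pieces $P$, and compact inclusions are preserved. The width estimates of \S\ref{sec-wandering} used nothing else. So they hold for the $\phi$-images too, and so does each estimate that we derive from them below.

We identify a wandering nest with its end. Discard the countably many preperiodic and precritical points of $J$. Each remaining point is then a wandering nest whose orbit contains no critical nest.

\subsection{Free pairs}
We keep the notation of \S\ref{subsec-persistent}. The following lemma and the idea of its proof are from \cite[\S8]{KSS}.

\begin{lemma}\label{lem-kss}
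Every deep piece $K$ has pullbacks $A,B$ of degree at most $D^d$ such that $(B,A)$ is free.
\end{lemma}

\begin{proof}
Consider unions $V=V_1\sqcup\dots\sqcup V_m$ with the following properties. Each $V_j$ is a pullback of $K$ of degree at most $D^m$ and belongs to a critical nest $c_j\in\Omega$. No set $f^t(V_j)$ with $t\geq1$ is contained in $V$. An example with $m=1$ is $\LL_K(c)$, for a critical nest $c\in\Omega$. Choose $V$ with $m\leq d-1$ maximal, and write $\LL=\LL_V$.

A piece that is mapped onto a component of $V$ in positive time cannot contain any $V_j$. So it is disjoint from $V$ or strictly inside some $V_j$. It follows that the pieces $\LL(y)$ are equal or disjoint, and that their images before the entry time are disjoint from $V$. Put $V_j'=\LL(c_j)\subsetneq V_j$.

We claim that every critical nest $c\in\Omega$ outside $V$ first enters $V$ in some $V_j'$. Suppose instead that it enters at $y=\sigma^tc\notin\bigcup_jV_j'$. Let $V'_{m+1}$ be the piece of $c$ that $f^t$ maps onto $\LL(y)$. The pieces $V_1',\dots,V'_{m+1}$ are disjoint and have degree at most $D^{m+1}$ over $K$. For each $j$, exactly two of the sets $f^u(V_j')$, $u\geq0$, are contained in $V$. The first is a return domain, which is different for different $j$. The second is a component of $V$. If $f^u(V_j')\subset V_k'$, the two visits of $V_k'$ must account for both visits of $V_j'$. Comparing depths at the second visit gives $f^u(V_j')=V_k'$. The first visit then gives $j=k$ and $u=0$. This contradicts the maximality of $m$ and proves the claim.

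For $c=c_j$, let $(U_c,U_c')=(V_j,V_j')$. For any other critical nest $c\in\Omega$, let $U_c=\LL(c)$. By the claim and (a), all critical values of the entry map $U_c\to V_j$ lie in $V_j'$. So the preimage $U_c'$ of $V_j'$ is a single piece.

Suppose a nest $y\in\Omega$ lies in $U_c$ but not in $U_c'$. Its image $y'$ in $V_j$ has a return domain $\LL(y')$ disjoint from $V_j'$. This domain has no critical point and pulls back univalently to $y$. It is also mapped forward univalently until it contains a critical point, and at that moment it equals some $U_{c'}$. Thus $y$ has a piece strictly inside $U_c$ which is a univalent pullback of $U_{c'}$.

By Lemma \ref{lem-omega}(1), there is a deepest piece $B$ that meets $\Omega$ and is a univalent pullback of some $U_c$. Let $A\subset B$ be the preimage of $U_c'$. By the previous paragraph, a nest of $\Omega\cap B$ outside $A$ would give a deeper such piece. So $(B,A)$ is free. Both degrees over $K$ are at most $D_0^2D^m\leq D^d$.
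\end{proof}

\subsection{Bounded shape}
For a bounded domain $A$ and $z\in A$, let $\Shape(A,z)$ be the ratio of the largest to the smallest distance from $z$ to a point of $\partial A$. If $A$ is simply connected, moving $z$ a bounded hyperbolic distance changes this ratio by a bounded factor. The next estimate, and its iteration, are as in \cite{YZ}.

\begin{lemma}\label{lem-shape}
Let $F:U'\to U$ be a proper holomorphic map of degree at most $k$ between simply connected domains, and let $W(U,A)\leq C$. Let $A'$ be a component of $F^{-1}(A)$, and let $F$ have local degree $m$ at $z\in A'$. Then
$$\Shape(A',z)\leq C'\Shape(A,F(z))^{1/m},\qquad C'=C'(k,C).$$
\end{lemma}

\begin{proof}
Shrink $U$ to a hyperbolic disk about $F(z)$, and $U'$ accordingly, so that $W(U,A)=C$. By \eqref{eq-pull}, both $A$ and $A'$ have bounded hyperbolic diameter. By the Koebe theorem we may therefore assume $U=U'=\D$ and $z=F(z)=0$. Since $W(\D,A)=C$, the diameter of $A$ is bounded below. So $A$ contains a disk about $0$ of radius $r$ comparable to $1/\Shape(A,0)$. As $|F(\zeta)|\leq|\zeta|^m$, the domain $A'$ contains the disk of radius $r^{1/m}$.
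\end{proof}

\begin{lemma}\label{lem-triples}
Let $c\in\Omega$ be critical. It has pieces $T_i^-\subset T_i\subset T_i^+$, $i\geq1$, with depths tending to infinity, such that $(T_i^+,T_i)$ and $(T_i,T_i^-)$ are free. The widths of these pairs and $\Shape(T_i,c)$ are bounded, and the same holds for the $\phi$-images.
\end{lemma}

\begin{proof}
Put $D_1=D^{2d+1}$, and choose $N$ with $D_1C_0\lambda^N\leq1/2$. Let $T_0$ be any deep piece of $c$. Given $T_i$, form the nest of second returns starting at $K_0=T_i$. Lemma \ref{lem-kss} gives a free pair $(B,A)$ over $K_N$, and then a free pair $(B',A')$ over $A$.

Let $T_{i+1}^-=\LL_{A'}(c)$. Let $T_{i+1}$ be the piece of $c$ mapped onto $B'$ by the same iterate. Let $T_{i+1}^+$ be the piece of $c$ mapped onto $B$ by the iterate $T_{i+1}\to B'\to A$. By Lemma \ref{lem-free}, the two new pairs are free, and all three pieces are pullbacks of $K_N$ of degree at most $D_1$. By \eqref{eq-w} and Theorem \ref{thm-bounds}, the two widths and $w(T_{i+1})$ are at most
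$$D_1w(K_N)\leq w(T_i)/2+D_1C_0.$$
So they stay bounded.

For $i\geq1$, the map $F:T_{i+1}\to T_i$ has degree at most $D_1D^N$. By Lemma \ref{lem-free}, it extends over $T_i^+$ with the same degree. It is critical at $c$. Both $c$ and $F(c)$ lie in $T_i^-$, which has bounded hyperbolic diameter in $T_i$. Lemma \ref{lem-shape} gives
$$\Shape(T_{i+1},c)\leq C\Shape(T_i,c)^{1/2}$$
with $C$ independent of $i$. So the shapes stay bounded too.
\end{proof}

By Lemma \ref{lem-omega}, different sets $\Omega$ are disjoint and each contains a critical nest. So there are finitely many of them, and we fix a sequence $T_i$ for each.

Now let $x$ be any persistent point that was not discarded. For large $i$, let $X_i^-=\LL_{T_i^-}(x)$, and let $X_i$ be the piece of $x$ mapped onto $T_i$ by the same iterate. By Lemma \ref{lem-free}, this iterate extends over $T_i^+$ with degree at most $D_0$. By \eqref{eq-pull} and Lemma \ref{lem-shape},
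\begin{equation}\label{eq-X}
W(X_i,X_i^-)\leq C_1,\quad\Shape(X_i,x)\leq C_1,\quad\Shape(\phi(X_i),\phi(x))\leq C_1,
\end{equation}
where $C_1$ is independent of $i$ and $x$.

\subsection{Quasiconformality}
We write $|\cdot|$ for Euclidean area.

\begin{proposition}\label{prop-qc}
The points satisfying the bounded degree condition form a set of zero area, and $\phi$ is quasiconformal.
\end{proposition}

\begin{proof}
Let $x$ be such a point. Take $n$ as in Lemma \ref{lem-bounded}, and put $U=P_n(x)$ and $A=P_{n+M}(x)$. The Schwarz lemma gives $a(U,A\setminus J)\geq a(P,P'\setminus J)>0$. Since $W(U,A)$ is bounded, the Koebe theorem shows that $\rho_U\diam(A)$ is bounded on $A$. Hence
$$\diam(A)^2\leq H(x)\,|A\setminus J|$$
with $H(x)$ independent of $n$, and similarly for $\phi(A)$. In particular, $x$ is not a Lebesgue density point of $J$, which proves the first assertion.

These estimates and \eqref{eq-X} verify the hypotheses of Proposition \ref{prop-criterion} for the family of all pieces.
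\end{proof}

\subsection{Vanishing of the dilatation}
The following argument is a direct form of Shen's criterion \cite[Proposition 3.2]{Shen}, with the test maps used in \cite{CWY}.

\begin{proposition}\label{prop-conformal}
Let $x$ be a persistent point that was not discarded. If $\phi$ has an invertible derivative $\Phi$ at $x$, then $\Phi$ is complex linear.
\end{proposition}

\begin{proof}
Let $Y=f^u(X_i)$, $u\geq0$, be the first image of $X_i$ that contains a critical point $c'$. It occurs no later than $T_i$. With $Y^-=f^u(X_i^-)$, the pair $(Y,Y^-)$ is free by (a) and Lemma \ref{lem-free}. Pull it back along the first entry of $c'$ into $Y^-$ to get a free pair $(Z,Z^-)$. Pull this back along the first entry of $x$ into $Z^-$ to get a pair $(R_i,R_i^-)$. Composing $R_i\to Z\to Y$ with the inverse of $f^u:X_i\to Y$ gives a proper map
$$h_i:R_i\to X_i,\qquad2\leq\deg(h_i)\leq D,\qquad h_i^{-1}(X_i^-)=R_i^-\ni x.$$
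The map $\phi\circ h_i\circ\phi^{-1}$ is holomorphic, since it is built in the same way from $g$.

The widths $W(R_i,R_i^-)$ are bounded by \eqref{eq-X}. So in Riemann coordinates centered at $x$, the $h_i$ are Blaschke products whose zeros stay in a compact subset of $\D$. A subsequence converges to a Blaschke product of degree at least two. Let $r_i$ and $t_i$ be the conformal radii of $R_i$ and $X_i$ at $x$. They tend to zero. By compactness of normalized univalent maps, a further subsequence of $(h_i(x+r_iz)-x)/t_i$ converges on some domain to a nonconstant map $h$ with a critical point.

As $r\to0$, the maps $(\phi(x+rz)-\phi(x))/r$ and their inverses converge locally uniformly to $\Phi$ and $\Phi^{-1}$. Therefore $\Phi\circ h\circ\Phi^{-1}$ is holomorphic. Since $h'$ is not constant, it takes a nonreal value $\mu$, and $\Phi(\mu z)=\nu\Phi(z)$ for some $\nu\in\C$. Write $\Phi(z)=\alpha z+\beta\bar z$ with $|\alpha|>|\beta|$. Then $\nu=\mu$ and $\beta\bar\mu=\beta\mu$, so $\beta=0$.
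\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
A quasiconformal map has an invertible derivative almost everywhere. So Propositions \ref{prop-qc} and \ref{prop-conformal} give $\bar\partial\phi=0$ almost everywhere, and $\phi$ is affine by Weyl's lemma. It fixes $0$, the only attracting fixed point of $f$ and of $g$ in $\C$. As $\phi'(\infty)=1$, it is the identity.
\end{proof}

\appendix
\section{A criterion for quasiconformality}

The following statement belongs to the family of criteria in \cite{HK}, \cite[Lemma 12.1]{KSS} and \cite[Appendix A]{CWY}. We prove it by integrating over parallel lines, as in \cite{JS}.

\begin{proposition}\label{prop-criterion}
Let $\phi$ be a homeomorphism of $\C$, holomorphic outside a compact set $J$. Let $\mathcal F$ be a family of domains, any two disjoint or nested, and each contained in only finitely many others. Suppose that all but countably many $x\in J$ lie in arbitrarily small $A\in\mathcal F$ with
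\begin{equation}\label{eq-good}
\diam(A)^2\leq H|A|,\qquad\diam(\phi(A))^2\leq H|\phi(A)|,
\end{equation}
where $H=H(x)<\infty$. If $H(x)\leq H_0$ for almost every $x\in J$, then $\phi$ is quasiconformal.
\end{proposition}

\begin{proof}
Let $Q$ be a closed square of side $r$, parallel to the axes, and let $O_0$ be its open $\varepsilon$-neighborhood. For $k\geq1$ put $H_k=H_0+k$, and cover the null set $\{x\in J\cap Q\mid H_0<H(x)\leq H_k\}$ by an open set $O_k\subset O_0$. We can do this with $\sum_{k\geq1}H_k|O_k|^{1/2}\leq\varepsilon$.

For $k\geq0$, let $\mathcal A_k$ consist of the maximal members of $\mathcal F$ that lie in $O_k$ and satisfy \eqref{eq-good} with $H=H_k$. They are disjoint, so the Cauchy--Schwarz inequality gives
$$\sum_{A\in\mathcal A_k}\diam(A)\diam(\phi(A))\leq H_k|O_k|^{1/2}|\phi(O_0)|^{1/2}.$$
The family $\mathcal A=\bigcup_k\mathcal A_k$ covers $J\cap Q$ up to a countable set. So for almost every horizontal segment $\ell$ across $Q$, projecting the connected set $\phi(\ell)$ to lines shows that
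$$\diam\phi(\ell)\leq\int_{\ell\setminus J}|\phi'|+\sum_{A\in\mathcal A,\ A\cap\ell\neq\emptyset}\diam\phi(A).$$
Integrating over the height $y$ of $\ell$ and letting $\varepsilon\to0$, we obtain
$$\int\diam\phi(\ell)\,dy\leq(1+H_0)\,r\,|\phi(Q)|^{1/2}.$$
The same holds for vertical segments. Let $\phi_r(z)$ be the mean of $\phi$ over the square $Q_r(z)$ of side $r$ centered at $z$. Then
\begin{equation}\label{eq-grad}
|\nabla\phi_r(z)|^2\leq2(1+H_0)^2\,|\phi(Q_r(z))|/r^2.
\end{equation}
By Fubini's theorem, the right side stays bounded in $L^1_{\rm loc}$ as $r\to0$. So $\phi\in W^{1,2}_{\rm loc}$, and $\phi$ is differentiable almost everywhere by the Gehring--Lehto theorem. At a point of differentiability, \eqref{eq-grad} gives $|\nabla\phi|^2\leq2(1+H_0)^2\operatorname{Jac}\phi$ in the limit. This is the analytic definition of quasiconformality.
\end{proof}

\end{document}
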